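\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nint}[1]{\|#1\|_{\R/\Z}}

\begin{document}

\begin{center}
{\Large\textbf{Asymptotic formulas and a limit law for Kronecker sequences in Wasserstein metric}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the asymptotic behavior of the Wasserstein distance $W_p$, $1\le p\le\infty$, from a Kronecker sequence to the uniform measure on the torus of dimension $d\ge2$. For a badly approximable vector, $N^{1/d}W_p$ is the value of a bounded function along an orbit in the space of lattices. This function is H\"older continuous for finite $p$, and continuous at every nonresonant lattice for $p=\infty$. For bases of number fields we deduce an asymptotic formula with a quasiperiodic leading coefficient. For a random vector, $N^{1/d}W_p$ has a limit law, whose tail we determine asymptotically. The limit law extends to lattices of any rank. For these we also find the exact almost everywhere rate, and show that the optimal rate in $W_\infty$ is attained by a set of generators of full Hausdorff dimension.
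\end{abstract}

\section{Introduction}

The Wasserstein metric $W_p$ measures how far mass has to travel when one probability measure is rearranged into another. It comes from optimal transport \cite{VI}, and has recently been used to quantify the equidistribution of many classical point sets of number theory \cite{BG,BS,GR}. The goal of this paper is to find the asymptotics of $W_p$, including the leading coefficient, for Kronecker sequences and their higher rank analogues.

Let $d\ge2$, $\alpha\in\R^d$ and $\mu_N=N^{-1}\sum_{n=1}^N\delta_{n\alpha+\Z^d}$. No set of $N$ points is closer than a constant times $N^{-1/d}$ to the uniform measure $\Vol$ on $\R^d/\Z^d$. Brown and Steinerberger \cite{BS} showed that $\mu_N$ attains this rate in $W_2$ if $\alpha$ is badly approximable, meaning $\nint{\langle k,\alpha\rangle}\gg|k|^{-d}$ for all nonzero $k\in\Z^d$. Under the same assumption, Borda and Giannoni \cite[Theorem 1]{BG} used the smoothing inequalities of \cite{BC} to prove
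\begin{equation}\label{old}
W_p(\mu_N,\Vol)\ll p^{(d+1)/(2d)}N^{-1/d},\qquad W_\infty(\mu_N,\Vol)\ll(\log N)^{(d+1)/(2d)}N^{-1/d},
\end{equation}
and left open whether the logarithm is needed. A digital sequence with $W_\infty\ll N^{-1/d}$ was constructed by Gw\'o\'zd\'z \cite{GW}, while in dimension one no sequence attains the rate $N^{-1}$, even in $W_1$ \cite[Theorem 3]{GR}.

All these results concern orders of magnitude. To go further we use the space of unimodular lattices $\Lambda\subset\R^d\times\R$. For $1\le p\le\infty$, define
\begin{equation}\label{Phi}
\Phi_p(\Lambda)=\inf\big\{\|U\|_{L^p}:\ (U,Y)+\Lambda\text{ is uniformly distributed in }\R^{d+1}/\Lambda\big\},
\end{equation}
where the infimum is over jointly distributed random variables $U\in\R^d$ and $Y$, with $Y$ uniform in $[0,1)$. Call $\Lambda$ \emph{nonresonant} if none of its nonzero vectors has last coordinate $0$ or $1$, and let
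\[ \Lambda_N=\{(N^{1/d}(k+n\alpha),\,n/N):k\in\Z^d,\ n\in\Z\}. \]

\begin{thm}\label{main}
Let $d\ge2$ and let $\alpha\in\R^d$ be badly approximable. For all $N\ge1$ and $1\le p\le\infty$,
\[ W_p(\mu_N,\Vol)=\Phi_p(\Lambda_N)\,N^{-1/d}. \]
The closure $\cK$ of $\{\Lambda_N:N\ge1\}$ is compact, and the following hold.
\begin{enumerate}[(i)]
\item $1\ll\Phi_1\le\Phi_p\le\Phi_\infty\ll1$ on $\cK$, with implied constants that depend only on $\alpha$.
\item For $p<\infty$, the restriction of $\Phi_p$ to $\cK$ is H\"older continuous.
\item The restriction of $\Phi_\infty$ to $\cK$ is continuous at every nonresonant lattice.
\end{enumerate}
\end{thm}

The identity is only a change of variables; the substance lies in (i)--(iii). Part (i) removes both extra factors from \eqref{old}. By (ii) and (iii), $N^{1/d}W_p(\mu_N,\Vol)\to\Phi_p(\Lambda)$ along any subsequence on which $\Lambda_N\to\Lambda$, provided that $\Lambda$ is nonresonant if $p=\infty$. The restriction to $\cK$ is essential: by \eqref{lower} below, $\Phi_p$ is infinite on a dense set of lattices. For the classical examples of badly approximable vectors we obtain the following.

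\begin{thm}\label{field}
Let $d\ge2$, and let $1$ and the coordinates of $\alpha\in\R^d$ form a basis of a real number field. There exist $\vartheta\in\R^d$ and bounded functions $f_p:\R^d/\Z^d\to(0,\infty)$, $1\le p\le\infty$, with the following properties. For $p<\infty$, the function $f_p$ is H\"older continuous, and with some $c=c(d,p)>0$,
\[ W_p(\mu_N,\Vol)=\big(f_p(\vartheta\log N)+O_{\alpha,p}(N^{-c})\big)N^{-1/d}. \]
For $p=\infty$ the formula holds with error term $o(1)$ as $N\to\infty$ outside a set of density zero.
\end{thm}

We do not know whether the exceptional set is needed. Nor can we rule out that $N^{1/d}W_p$ converges for some special $\alpha$. For a random vector, the leading coefficient is genuinely random.

\begin{thm}\label{law1}
Let $d\ge2$, $1\le p\le\infty$, and let $\alpha$ be uniformly distributed in $[0,1]^d$. Then $N^{1/d}W_p(\mu_N,\Vol)$ converges in distribution, and with all moments of order $0<s<d$, to $\Phi_p(\Lambda)$ with a Haar random lattice $\Lambda$. As $t\to\infty$,
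\[ t^d\,\mathbb{P}(\Phi_p(\Lambda)>t)\to\frac{|B(0,1)|}{2^d(p+1)^{d/p}\zeta(d+1)}\int_0^\infty\Big(\frac{\{u\}(1-\{u\})}{u}\Big)^d\,\mathrm{d}u . \]
For $d=2$ this constant is $\frac{3}{4\pi}(p+1)^{-2/p}$.
\end{thm}

Here $|B(0,1)|$ is the volume of the unit ball of $\R^d$, $\{u\}$ is the fractional part, and $(p+1)^{1/p}=1$ for $p=\infty$.

Other statistics of Kronecker sequences have been expressed on the space of lattices before, for instance discrepancies by Dolgopyat and Fayad \cite{DF} and gaps by Haynes and Marklof \cite{HM}, and we follow that idea. Our $\Phi_p$ is the cost per unit volume, in the spirit of Huesmann and Sturm \cite{HS}, of transporting a cut-and-project set to the Lebesgue measure. Bounded displacement of such sets was studied in \cite{HKW}. The case $p=\infty$ is the most delicate, since a single point can change $W_\infty$ by a constant factor. It is treated by a surgery argument for Hall's marriage condition.

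Section \ref{further} fixes the notation and states the results in higher rank. Section \ref{approach} develops the general tools, Section \ref{contsec} proves the continuity of $\Phi_p$, and Section \ref{proofs} contains the proofs of the main results.

\section{Notation and further results}\label{further}

\subsection{Notation}

Throughout, $d\ge2$ and $m\ge1$, and implied constants depend only on $d$ and $m$ unless stated otherwise. We write $|x|$ for the Euclidean norm, $\nint{\cdot}$ for the distance to the nearest integer and $B(x,r)$ for an open ball. For $E\subset\R^d$, let $|E|$ be its Lebesgue measure and $E^R=\{x:\operatorname{dist}(x,E)\le R\}$. The metric $W_p(\mu,\nu)$ is the infimum, over all couplings of $\mu$ and $\nu$, of the $L^p$ norm of the flat distance on the torus. For a function $G$ on $\R^d$ let $G_s=s^{-d}G(\cdot/s)$. We fix a smooth even probability density $\phi$ supported in $B(0,1)\subset\R^d$.

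Let $\mathcal{L}$ be the space of unimodular lattices in $\R^d\times\R^m$, with Haar probability measure $\mathfrak{m}$. Vectors of the dual lattice $\Lambda^*$ are written as $(\xi,\eta)\in\R^d\times\R^m$. Let $Q=[0,1)^m$, and define $\Phi_p$ on $\mathcal{L}$ as in \eqref{Phi}, with $Y$ uniform in $Q$. A lattice is nonresonant if no nonzero vector has one of its last $m$ coordinates in $\{0,1\}$.

\subsection{Higher rank lattices}

Let $A$ be the $d\times m$ matrix with columns $\alpha_1,\dots,\alpha_m$, let $\bN=(N_1,\dots,N_m)$ be a vector of positive integers and $N=N_1\cdots N_m$. Put
\[ \mu_{A,\bN}=\frac1N\sum_{n_1=1}^{N_1}\cdots\sum_{n_m=1}^{N_m}\delta_{An+\Z^d},\qquad \Lambda_{A,\bN}=\big\{\big(N^{1/d}(k+An),(n_j/N_j)_j\big):k\in\Z^d,\ n\in\Z^m\big\}. \]
For $\eta\in\R^m$, let $\nu_\eta$ be the law of $\langle\eta,Y\rangle$ in $\R/\Z$, and let $\omega_p(\eta)=W_p(\nu_\eta,\Vol)$, computed on the circle.

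\begin{thm}\label{law}
Let $1\le p\le\infty$ and let $A$ be uniformly distributed in $[0,1]^{dm}$. As $\min_jN_j\to\infty$, the variable $N^{1/d}W_p(\mu_{A,\bN},\Vol)$ converges in distribution, and with all moments of order $0<s<d$, to $\Phi_p$ on $(\mathcal{L},\mathfrak{m})$. Moreover,
\[ \lim_{t\to\infty}t^d\,\mathfrak{m}(\Phi_p>t)=C_p:=\frac{|B(0,1)|}{2\zeta(d+m)}\int_{\R^m}\omega_p(\eta)^d\,\mathrm{d}\eta\in(0,\infty). \]
If $d=p=2$, then $C_p=1/(4\pi)$ for every $m$.
\end{thm}

We turn to individual systems. Following \cite{BG}, for a nondecreasing $\psi:[1,\infty)\to[1,\infty)$ consider the assumption
\begin{equation}\label{dioph}
I=\inf_{k\in\Z^d\setminus\{0\}}\psi(\|k\|_\infty)\prod_{j=1}^m\nint{\langle k,\alpha_j\rangle}>0,
\end{equation}
and let $\psi^{-1}(y)=\sup\{x\ge1:\psi(x)\le y\}$.

\begin{thm}\label{psithm}
If \eqref{dioph} holds and $x^{-d}\psi(x)$ is nondecreasing, then $W_\infty(\mu_{A,\bN},\Vol)\ll_I1/\psi^{-1}(N)$ whenever $N\ge\psi(1)$. For any given $p$, the bound $W_p(\mu_{A,\bN},\Vol)\ll_AN^{-1/d}$ holds for all $\bN$ if and only if \eqref{dioph} holds with $\psi(x)=x^d$.
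\end{thm}

This removes from \cite[Theorem 4]{BG} the logarithmic factors, the dependence on $p$ and the upper restriction on the growth of $\psi$.

\begin{thm}\label{metric}
Let $F:[1,\infty)\to[1,\infty)$ be nondecreasing and let $1\le p\le\infty$. For a.e.\ $A$, the quantity $\sup_{\bN}N^{1/d}W_p(\mu_{A,\bN},\Vol)/F(N)$ is finite or infinite according as $\sum_{T\ge1}T^{m-1}F(2^T)^{-d}$ converges or diverges.
\end{thm}

Thus a.e.\ system satisfies $W_\infty\ll(\log N)^{m/d}(\log\log N)^{1/d+\varepsilon}N^{-1/d}$ for large $N$, and this fails with $\varepsilon=0$ even for $W_1$. The exponents of $\log N$ in \cite[Corollary 5]{BG} are $m/d+(m-1)(p-1)/(pd)$ for $W_p$ and $(d+4m-3)/(2d)$ for $W_\infty$.

For $m\ge2$ we do not decide whether \eqref{dioph} can hold with $\psi(x)=x^d$, a question of Littlewood type raised in \cite{BG}. With equal side lengths, however, the optimal rate is attained in every rank.

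\begin{thm}\label{cubes}
The set of $A\in\R^{dm}$ such that $W_\infty(\mu_{A,\bN},\Vol)\ll_AN^{-1/d}$ for all $\bN=(n,\dots,n)$ has Hausdorff dimension $dm$. If $m<d$, then it contains every badly approximable matrix, that is, every $A$ with $\max_j\nint{\langle k,\alpha_j\rangle}\gg_A|k|^{-d/m}$ for all $k\ne0$.
\end{thm}

The last claim is false for $m=d$. Indeed, the golden mean times the identity matrix is badly approximable, but projecting to one coordinate and using \cite[Theorem 3]{GR} gives $W_1\gg(\log n)^{1/2}/n$ infinitely often.

\section{Approach}\label{approach}

\subsection{Transport along leaves}

Let $\Lambda\in\mathcal{L}$ and $\T_\Lambda=\R^{d+m}/\Lambda$, with Haar probability measure $\Vol$. The group $\R^d$ acts on $\T_\Lambda$ by translating the first variable, and its orbits are called leaves. Divergences, and convolutions with functions on $\R^d$, refer to this action. For probability measures $\nu,\nu'$ on $\T_\Lambda$, let $\cW_p(\nu,\nu')$ be the infimum of $\|U\|_{L^p}$ over random pairs $(Z,U)$ such that $Z$ has law $\nu$ and $Z+(U,0)$ has law $\nu'$. This is a transport distance with a lower semicontinuous, translation invariant cost. By the usual gluing and compactness arguments \cite[Chapters 4 and 6]{VI}, it satisfies the triangle inequality, is weakly lower semicontinuous, and the infimum is attained when finite.

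For $f\in L^1(\R^m)$, let $\sigma_f$ be the image of $\delta_0\otimes f(y)\,\mathrm{d}y$ in $\T_\Lambda$. Its Fourier coefficient at $(\xi,\eta)\in\Lambda^*$ is $\widehat f(\eta)$. We write $\sigma=\sigma_{1_Q}$, so that $\Phi_p(\Lambda)=\cW_p(\sigma,\Vol)$.

We record three simple properties of $\Phi_p$. A pair $(U,Y)$ is allowed in \eqref{Phi} exactly when its characteristic function vanishes on $\Lambda^*\setminus\{0\}$. Passing to limits in law, $\Phi_p$ is therefore lower semicontinuous on $\mathcal{L}$. The law of an allowed pair has density at most $1$, so $\mathbb{P}(|U|\le t)\ll t^d$ and $\Phi_1\gg1$. Finally, $\langle\xi,U\rangle+\langle\eta,Y\rangle$ is uniform modulo $1$ for every nonzero $(\xi,\eta)\in\Lambda^*$, hence
\begin{equation}\label{lower}
\Phi_p(\Lambda)\ge\omega_p(\eta)/|\xi|\qquad\text{whenever }\omega_p(\eta)>0.
\end{equation}

\begin{lem}\label{identity}
For all $A$, $\bN$ and $p$, we have $N^{1/d}W_p(\mu_{A,\bN},\Vol)=\Phi_p(\Lambda_{A,\bN})$.
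\end{lem}

\begin{proof}
Write $Y_j=(n_j+S_j)/N_j$, where $n$ is uniform in $\prod_j\{0,\dots,N_j-1\}$ and $S$ is independent and uniform in $Q$. Modulo the lattice, $(U,Y)\equiv(U-N^{1/d}An,(S_j/N_j)_j)$. Since $[0,N^{1/d})^d\times\prod_j[0,1/N_j)$ is a fundamental domain, $(U,Y)$ is allowed if and only if $An-N^{-1/d}U$ is uniform in $\R^d/\Z^d$ conditionally on $S$. The conditional law of $An$ is a translate of $\mu_{A,\bN}$, so $\|U\|_{L^p}\ge N^{1/d}W_p(\mu_{A,\bN},\Vol)$. Equality holds if $(n,U)$ is taken from an optimal coupling, independently of $S$.
\end{proof}

Part (i) of the next lemma is Moser's argument \cite{MO}. The Euclidean version of part (ii) is due to Sodin and Tsirelson \cite{ST}, building on Laczkovich \cite{LA}.

\begin{lem}\label{flow}
Let $\nu,\nu'$ be probability measures with $\nu-\nu'=\dv V$, where $V\in L^\infty(\T_\Lambda;\R^d)$, and let $0<\gamma<1$.
\begin{enumerate}[(i)]
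\item If $\nu,\nu'\ge\gamma\Vol$, then $\cW_\infty(\nu,\nu')\le\|V\|_\infty/\gamma$.
\item If $\nu'=\Vol$, then $\cW_\infty(\nu,\Vol)\ll\|V\|_\infty$.
\item If $p<\infty$, then $\cW_p(\nu,\nu')\le\gamma^{1/p}\big(\cW_p(\nu,\Vol)+\cW_p(\nu',\Vol)\big)+\|V\|_\infty/\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) After mollifying on $\T_\Lambda$, we may assume that everything is smooth. The densities $\rho_t=(1-t)\nu+t\nu'$ satisfy $\partial_t\rho_t+\dv V=0$. Hence the flow of $V/\rho_t$, which moves along leaves, carries $\nu$ to $\nu'$ in unit time.

(ii) If $r$ is a large constant times $\|V\|_\infty$, then $\phi_r*\nu$ has density $1+\nabla\phi_r*V\ge1/2$. Apply (i) to $\phi_r*\nu$, and note that $\cW_\infty(\nu,\phi_r*\nu)\le r$.

(iii) Moving only a fraction $\gamma$ of the mass shows $\cW_p(\nu,(1-\gamma)\nu+\gamma\Vol)\le\gamma^{1/p}\cW_p(\nu,\Vol)$, and likewise for $\nu'$. Apply (i) to the two mixtures.
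\end{proof}

If the periodic lift of $\nu$ to $\R^{d+m}$ has the form $\nu^y(\mathrm{d}x)\,\mathrm{d}y$, we call $\nu^y$ its leaf measures. For example, $\sigma_f^y=\sum_{(a,b)\in\Lambda}f(y-b)\delta_a$.

\begin{lem}\label{hall}
Suppose that $\nu$ has leaf measures. Then $\cW_\infty(\nu,\Vol)\le R$ if and only if, for a.e.\ $y$, we have $|E|\le\nu^y(E^R)$ for all compact $E\subset\R^d$. In this case also $\nu^y(E)\le|E^R|$ for a.e.\ $y$ and all compact $E$.
\end{lem}

\begin{proof}
A coupling with $|U|\le R$ lifts periodically. It shows that a.e.\ $\nu^y$ arises from the Lebesgue measure by moving mass at most $R$, which gives both inequalities.

Conversely, let $C\subset\T_\Lambda$ be closed and $C'=C+\overline{B(0,R)}\times\{0\}$. Apply the assumption to the part of the lift of $C$ that lies in $\overline{B(x,T)}\times\{y\}$, and integrate over $(x,y)$ in a fundamental domain. This gives $T^d\Vol(C)\le(T+R)^d\nu(C')$. Letting $T\to\infty$, we get $\Vol(C)\le\nu(C')$ for all closed $C$. By Strassen's theorem \cite[Theorem 11]{STR}, there is a coupling supported on the closed relation $z'-z\in\overline{B(0,R)}\times\{0\}$.
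\end{proof}

\subsection{Wasserstein metric and harmonic analysis}

Let $\kappa=1/(2d)$ and $\theta=1-\kappa$, so that $1/d<\theta<1$. Define
\[ H(\eta)=\prod_{j=1}^m\max\{1,|\eta_j|\},\qquad M(\Lambda)=\sup_{(\xi,\eta)\in\Lambda^*,\ \xi\ne0}\frac1{|\xi|H(\eta)^\theta}. \]
The dual of $\Lambda_{A,\bN}$ consists of the vectors $\big(N^{-1/d}k,(N_j(l_j-\langle k,\alpha_j\rangle))_j\big)$ with $k\in\Z^d$, $l\in\Z^m$. Hence
\begin{equation}\label{Mformula}
M(\Lambda_{A,\bN})=\sup_{k\ne0}\frac{N^{1/d}}{|k|H_k^\theta},\qquad H_k=\prod_{j=1}^m\max\{1,N_j\nint{\langle k,\alpha_j\rangle}\}.
\end{equation}
Call $\Lambda$ \emph{irrational} if no nonzero dual vector has $\xi=0$, and \emph{admissible} if it is irrational or of the form $\Lambda_{A,\bN}$. In an admissible lattice, every nonzero dual vector with $\xi=0$ has $\eta\in\Z^m\setminus\{0\}$, and so $\widehat{1_Q}(\eta)=0$.

Let $\cK(M_0)$ be the set of admissible lattices with $M(\Lambda)\le M_0$. Their duals are uniformly discrete, so $\cK(M_0)$ is relatively compact by Mahler's criterion. The nonzero dual vectors of $\Lambda_{A,\bN}$ with $\xi=0$ have length at least $\min_jN_j$. Consequently,
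\begin{equation}\label{closure}
\text{limits of lattices $\Lambda_{A,\bN}\in\cK(M_0)$ with $\min_jN_j\to\infty$ are irrational and lie in $\cK(M_0)$.}
\end{equation}

For a subgroup $\Gamma\subset\Lambda^*$, let $P_\Gamma$ denote averaging over translations by its annihilator. This operator keeps the Fourier coefficients in $\Gamma$ and removes the others. Define $M_\Gamma$ in the same way as $M(\Lambda)$, but omitting the vectors of $\Gamma$.

\begin{lem}\label{key}
Let $\Lambda$ be admissible with $M=M(\Lambda)<\infty$. Let $\Gamma=\{0\}$, or, if $\Lambda$ is irrational, let $\Gamma=\Z v$ with a primitive $v\in\Lambda^*$. For every $r\ge M_\Gamma$,
\[ \phi_r*(\sigma-P_\Gamma\sigma)=\dv V\qquad\text{with}\qquad\|V\|_\infty\ll M(M_\Gamma/r)^\kappa. \]
In particular, $\Phi_\infty(\Lambda)\ll M(\Lambda)$.
\end{lem}

\begin{proof}
\emph{Step 1: approximating the cube.} Let $\chi=1_{[0,1)}$, $K(y)=(\sin(\pi y)/(\pi y))^2$ and $k_j(y)=K(2^jy)+K(2^j(1-y))$. By Vaaler \cite[Lemma 5]{VA}, for each $j\ge0$ there is a real integrable function $\chi_j$ with spectrum in $[-2^j,2^j]$ and $|\chi-\chi_j|\le k_j$. Put $u_j=\chi_j-\chi_{j-1}$ and $h_j=k_j+k_{j-1}$, where $\chi_{-1}=k_{-1}=0$. Then $|u_j|,|\chi-\chi_j|\ll h_j$ and $\chi\ll h_0$. From $K(y)\le\min\{1,y^{-2}\}$ we get
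\begin{equation}\label{riemann}
\int_\R h_j\ll2^{-j},\qquad\frac1n\sum_{l\in\Z}h_j\Big(\frac{l+1/2}{n}\Big)\ll2^{-j}\quad\text{for all integers }n\ge1.
\end{equation}
Given $J\ge0$, form the Smolyak sums \cite{SM}
\[ w(y)=\sum_{j_1+\dots+j_m\le J}\prod_{i=1}^mu_{j_i}(y_i),\qquad h(y)=\sum_{j_1+\dots+j_m=J}\prod_{i=1}^mh_{j_i}(y_i). \]
Both have spectrum in $\{H\le2^J\}$. Telescoping one variable at a time gives
\[ 1_Q(y)-w(y)=\sum_{i=1}^m\ \sum_{j_1+\dots+j_i=J}\ \prod_{l<i}u_{j_l}(y_l)\cdot(\chi-\chi_{j_i})(y_i)\cdot\prod_{l>i}\chi(y_l). \]
Hence $|1_Q-w|\ll h$. Also $\int h\ll(J+1)^{m-1}2^{-J}\ll2^{-J\theta(1+\kappa)}$, since $\theta(1+\kappa)<1$.

\emph{Step 2: a single scale.} Fix $\Psi\asymp(1+|x|)^{-d-1}$ on $\R^d$ with spectrum in $B(0,1)$. For example, convolve $(1+|x|)^{-d-1}$ with a nonnegative, nonzero Schwartz function with such a spectrum. Let $G$ have spectrum in $B(0,1)$, with $|G|\le\Psi$ and $\int G=0$. We claim that
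\begin{equation}\label{scale}
\|G_s*(\sigma-P_\Gamma\sigma)\|_\infty\ll\frac{M}{M_\Gamma}\cdot\begin{cases}(M_\Gamma/s)^{1+\kappa}&\text{if }s\ge M_\Gamma,\\(M_\Gamma/s)^d&\text{if }s<M_\Gamma.\end{cases}
\end{equation}
Note that $G_s*\sigma_f$ is the function $\sum_{(a,b)\in\Lambda}G_s(x-a)f(y-b)$, with Fourier coefficients $\widehat G(s\xi)\widehat f(\eta)$. Let $s\ge M_\Gamma$, and take the largest $J$ with $2^{J\theta}\le s/M_\Gamma$. Every dual vector with $0<|\xi|<1/s$ and $H(\eta)\le2^J$ then lies in $\Gamma$. We have the pointwise bound
\[ |G_s*\sigma-G_s*\sigma_w|\ll\Psi_s*\sigma_h. \]

Suppose first that $\Lambda$ is irrational. Then $G_s*\sigma_w$ and $\Psi_s*\sigma_h$ have spectrum in $\Gamma$. The former is fixed by $P_\Gamma$, so the left side of \eqref{scale} is $\ll\|\Psi_s*\sigma_h\|_\infty$. If a multiple $lv\ne0$ of $v=(\xi,\eta)$ occurs in the spectrum of $\Psi_s*\sigma_h$, then $|l\xi|<1/s$ and $H(\eta)\le2^J$. Thus $|\xi|\ge2^{-J\theta}/M\ge M_\Gamma/(sM)$, and $|l|<M/M_\Gamma$. Therefore $\|\Psi_s*\sigma_h\|_\infty\ll(M/M_\Gamma)\int h$, and \eqref{scale} follows.

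Suppose next that $\Lambda=\Lambda_{A,\bN}$, so that $\Gamma=\{0\}$ and $G_s*P_\Gamma\sigma=0$. Only frequencies with $\xi=0$ survive in the two continuous functions $G_s*\sigma_w$ and $\Psi_s*\sigma_h$. Hence the first vanishes, and the second equals its average in $x$, namely
\[ \Big(\int\Psi\Big)\frac1N\sum_{n\in\Z^m}h\big((y_j+n_j/N_j)_j\big). \]
At $y=(1/(2N_j))_j$ this is $\ll2^{-J\theta(1+\kappa)}$ by \eqref{riemann}. On the other hand, $G_s*\sigma$ does not depend on $y\in\prod_j[0,1/N_j)$, so its values at this one $y$ are all of its values. This gives \eqref{scale} again.

For $s<M_\Gamma$, use $|G_s|\ll(M_\Gamma/s)^d\Psi_{M_\Gamma}$ and $1_Q\ll h$ with $J=0$, together with the bounds just proved for $\Psi_{M_\Gamma}*\sigma_h$.

\emph{Step 3: summing the scales.} Let $\varrho$ be smooth, radial and supported in $\{1/4<|\xi|<1\}$, with $\sum_{s\in2^\Z}\varrho(s\xi)=1$ for $\xi\ne0$. Let $G^{(s)}$ be the vector-valued function with Fourier transform
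\[ \frac{\xi}{2\pi i|\xi|^2}\,\varrho(\xi)\,\widehat\phi(r\xi/s). \]
Since $\widehat\phi$ is a Schwartz function, $|G^{(s)}|\ll\min\{1,(s/r)^d\}\Psi$. By \eqref{scale}, the field $V=\sum_{s\in2^\Z}s\,G^{(s)}_s*(\sigma-P_\Gamma\sigma)$ satisfies
\[ \|V\|_\infty\ll\frac M{M_\Gamma}\bigg(\sum_{s<M_\Gamma}s\Big(\frac{M_\Gamma}r\Big)^d+\sum_{s\ge M_\Gamma}s\min\Big\{1,\frac{s^d}{r^d}\Big\}\Big(\frac{M_\Gamma}s\Big)^{1+\kappa}\bigg)\ll M\Big(\frac{M_\Gamma}r\Big)^\kappa. \]
The coefficients of $\sigma-P_\Gamma\sigma$ with $\xi=0$ vanish, so comparing Fourier coefficients shows that $V$ has the required divergence. The last claim follows from Lemma \ref{flow} (ii) with $\Gamma=\{0\}$ and $r=M$.
\end{proof}

\subsection{Stability of Hall's condition}

The next lemma says that Hall's condition survives two kinds of perturbation: a small flux, and sparse point defects that are harmless locally. Its proof uses that annuli are connected, which is true as $d\ge2$.

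\begin{lem}\label{surgery}
Let $0<\varepsilon\le R$ and $r>0$. There is $L=L(d,m,R,\varepsilon,r)$ with the following property. Let $X,X'$ be locally finite measures on $\R^d$ with
\[ X-X'=\dv V+\sum_{a\in D}c_a(\delta_a-\phi_r*\delta_a),\qquad\|V\|_\infty\le\frac\varepsilon2\Big(\frac\varepsilon{6R}\Big)^d,\quad|c_a|\le1, \]
where $D$ is a possibly empty multiset with at most $2m$ points in any ball of radius $L$. Assume that
\begin{enumerate}[(a)]
\item $|E|\le X'(E^R)$ for all compact $E$;
\item $|E|\le X(E^R)$ and $X(E)\le|E^R|$ for all $a\in D$ and all compact $E\subset B(a,L)$.
\end{enumerate}
Then $|E|\le X(E^{R+2\varepsilon})$ for all compact $E$.
\end{lem}

\begin{proof}
Let $R'=R+2\varepsilon$. For a nonempty compact set $E$, put $\rho=\operatorname{dist}(\cdot,E)$ and
\[ S=\{R+\varepsilon\le\rho\le R'\},\qquad T=\{0<\rho<\varepsilon\}. \]
Following a shortest segment to $E$, we see that for every $x\in S$ the set $T\cap B(x,R')$ contains a ball of radius $\varepsilon/2$. Integrating over $x\in S$ gives $|S|\le(6R/\varepsilon)^d|T|$. Call $a\in D$ \emph{active} if $B(a,r)$ meets $S$, and let $n(E)$ be the number of active points.

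Test the assumed identity against $f=\min\{1,(R'-\rho)_+/\varepsilon\}$. The term $\dv V$ contributes at most $\|V\|_\infty|S|/\varepsilon\le|T|/2$ in absolute value. An active point contributes at most $1$, and an inactive point contributes $0$. By (a), $\int f\,\mathrm{d}X'\ge X'(E^{R+\varepsilon})\ge|E^\varepsilon|\ge|E|+|T|$. Hence
\begin{equation}\label{slack}
X(E^{R'})\ge|E|+|T|/2-n(E).
\end{equation}

Suppose that the lemma fails, and choose a counterexample $E$ with $n(E)$ minimal. Let $a$ be active and $r\le s\le L-4R'$. We claim that the annulus $\mathcal{A}=\{s\le|x-a|\le s+2R'\}$ meets $S$. If not, then by connectedness one of two cases occurs.

\emph{Case 1: $\rho>R'$ on $\mathcal{A}$.} The compact sets $E_0=E\cap B(a,s)$ and $E_1=E\setminus B(a,s)$ have disjoint $R'$-neighborhoods, and $|E_0|\le X(E_0^{R'})$ by (b). Thus $E_1$ is a counterexample.

\emph{Case 2: $\rho<R+\varepsilon$ on $\mathcal{A}$.} Let $E_1=E\cup\overline{B(a,s+R')}$. Then $E_1^{R'}\setminus E^{R'}=B(a,s)\setminus E^{R'}$. The $R$-neighborhood of any compact subset of this difference lies in $E_1\setminus E$. By (b), $X(E_1^{R'})\le X(E^{R'})+|E_1\setminus E|<|E_1|$, so $E_1$ is a counterexample.

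In both cases the shell $S$ belonging to $E_1$ is contained in the old one and misses $B(a,s)$. Hence $n(E_1)<n(E)$, a contradiction. This proves the claim.

Taking $s=r,r+5R',r+10R',\dots$, we find at least $(L-r-4R')/(5R')$ disjoint balls of radius $\varepsilon/2$ in $T\cap B(a,L)$. For large $L$ this gives $|T\cap B(a,L)|\ge4m$. Every point lies in at most $2m$ of the balls $B(a,L)$, so $n(E)\le|T|/2$. Now \eqref{slack} contradicts the choice of $E$.
\end{proof}

\section{Continuity of the transport cost}\label{contsec}

\begin{prop}\label{cont}
Let $M_0\ge1$.
\begin{enumerate}[(i)]
\item For $p<\infty$ there is $c=c(d,m,p)>0$ such that $|\Phi_p(g\Lambda)-\Phi_p(\Lambda)|\ll_{M_0,p}\|g-\mathrm{Id}\|^c$ whenever $g\in\mathrm{SL}_{d+m}(\R)$ and $\Lambda,g\Lambda\in\cK(M_0)$.
\item The restriction of $\Phi_\infty$ to $\cK(M_0)$ is continuous at every nonresonant lattice.
\end{enumerate}
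\end{prop}

\begin{proof}
Let $\Lambda$ and $\Lambda'=g\Lambda$ lie in $\cK(M_0)$, and put $\beta=\|g-\mathrm{Id}\|$. By Lemma \ref{key} we may assume that $\beta$ is small. Implied constants may depend on $M_0$, and measures live on $\T_{\Lambda'}$ unless stated otherwise.

Let $U'$ have density $\phi$, and let $Y'$ have a fixed smooth density supported in the unit ball of $\R^m$, both independent of everything else. For $0<\delta<1/2$, let $w$ be the density of $Y+\delta Y'$ and $\tau=\sigma_w$. This measure is an average of translates of $\sigma$. Lemma \ref{key} thus gives $\cW_\infty(\tau,\Vol)\ll1$ and, uniformly in $\delta$,
\begin{equation}\label{far}
\phi_r*(\sigma-\tau)=\dv V,\qquad\|V\|_\infty\ll r^{-\kappa}\qquad(r\ge M_0).
\end{equation}

We first show that for all $1\le p\le\infty$, with $C=d+2m+1$,
\begin{equation}\label{smooth}
\cW_p(\tau,\Vol)\le\Phi_p(\Lambda)+\delta+O(\beta\delta^{-C}).
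\end{equation}
Let $(U,Y)$ be optimal for $\Lambda$, and let $\nu$ be the law of $(U+\delta U',Y+\delta Y')$ modulo $\Lambda'$. Then $\cW_p(\tau,\nu)\le\Phi_p(\Lambda)+\delta$. Take a nonzero $\lambda=(\xi,\eta)\in\Lambda'^*$. The characteristic function of $(U,Y)$ vanishes at $g^T\lambda\in\Lambda^*$, and it is $O(1)$-Lipschitz because $\mathbb{E}|U|\ll1$. Therefore
\[ |\widehat\nu(\lambda)|\ll\beta|\lambda|(1+\delta|\lambda|)^{-C-1}. \]
If $\xi=0$, then $\widehat\nu(\lambda)=0$, since it has the factor $\widehat{1_Q}(\eta)$. Otherwise $1/|\xi|\le M_0(1+|\lambda|)^m$. As $\Lambda'^*$ is uniformly discrete, $\sum_{\xi\ne0}|\widehat\nu(\lambda)|/|\xi|\ll\beta\delta^{-C}$. Hence $\nu-\Vol$ is the divergence of a field of size $O(\beta\delta^{-C})$, and Lemma \ref{flow} (ii) proves \eqref{smooth}.

(i) Let $\sigma-\tau=\nu_+-\nu_-$ be the Jordan decomposition. Both parts have mass $O(\delta)$. The probability measures
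\[ \tilde\sigma=\sigma-\nu_++\phi_r*\nu_+,\qquad\tilde\tau=\tau-\nu_-+\phi_r*\nu_- \]
are within $O(r\delta^{1/p})$ of $\sigma$ and $\tau$ in $\cW_p$, and $\tilde\sigma-\tilde\tau=\phi_r*(\sigma-\tau)$. By \eqref{far}, \eqref{smooth} and Lemma \ref{flow} (iii),
\[ \Phi_p(\Lambda')\le\Phi_p(\Lambda)+O\big(\delta+\beta\delta^{-C}+r\delta^{1/p}+\gamma^{1/p}+r^{-\kappa}/\gamma\big). \]
Choose $\delta=\beta^{1/(2C)}$, $r=\delta^{-1/(2p)}$ and $\gamma=r^{-\kappa/2}$, and then interchange $\Lambda$ and $\Lambda'$.

(ii) Let $\Lambda$ be nonresonant, $R_0=\Phi_\infty(\Lambda)$, $0<\varepsilon\le R_0$ and $R=R_0+\varepsilon$. By lower semicontinuity, it suffices to prove $\Phi_\infty(\Lambda')\le R+2\varepsilon$ for small $\beta$. We choose the parameters in the following order. Take $r$ so large that the field in \eqref{far} satisfies the bound of Lemma \ref{surgery}, and take $L$ from that lemma. By nonresonance, we can then take $\delta<\min\{\varepsilon,1\}/2$ so small that no nonzero $(a,b)\in\Lambda$ satisfies
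\[ |a|\le3L,\qquad\|b\|_\infty\le3,\qquad\min_j|b_j|\le3\delta. \]
Finally, $\beta$ is small in terms of all of these and of $\Lambda$.

For a.e.\ $y$, we apply Lemma \ref{surgery} to $X=\sigma^y$ and $X'=\tau^y$. Assumption (a) follows from \eqref{smooth} and Lemma \ref{hall}. We have $X-X'=\sum c_a\delta_a$, where $(a,b)$ runs over $\Lambda'$ and $c_a=(1_Q-w)(y-b)\in[-1,1]$. Together with \eqref{far}, this is a decomposition of the required form. If $c_a\ne0$, then $y-b$ is within $\delta$ of one of the $2m$ faces of $Q$. By the choice of $\delta$, each face contributes at most one such point $a$ to any ball of radius $L$.

It remains to check (b). Translating by a lattice vector, we may assume that the point of $D$ in question is the origin and that $y\in[-1,2]^m$. Let $\mathcal{F}$ be the finite set of $(a,b)\in\Lambda$ with $|a|\le L+R+1$ and $\|b\|_\infty\le4$. For each $j$, the numbers $b_j$ and $b_j+1$, $(a,b)\in\mathcal{F}$, are all distinct by nonresonance. For small $\beta$ they therefore keep their order when $\mathcal{F}$ is replaced by $g\mathcal{F}$. It follows that there is a nonempty open set of $y'\in[-2,3]^m$ such that
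\[ y'-b\in Q\iff y-b'\in Q\qquad\text{for all }(a,b)\in\mathcal{F},\text{ where }(a',b')=g(a,b). \]
Choose such a $y'$ for which the leaf measure $X_0$ of $\Lambda$ at $y'$ satisfies both inequalities of Lemma \ref{hall} with $R_0$. In $B(0,L+R)$, all atoms of $X_0$ come from $\mathcal{F}$ and all atoms of $X$ come from $g\mathcal{F}$. Moreover $|a'-a|\le\varepsilon$ on $\mathcal{F}$. For compact $E\subset B(0,L)$ we thus obtain
\[ |E|\le X_0(E^{R_0})\le X(E^R),\qquad X(E)\le X_0(E^\varepsilon)\le|E^R|. \]
Lemmas \ref{surgery} and \ref{hall} now give $\Phi_\infty(\Lambda')\le R+2\varepsilon$.
\end{proof}

\section{Equidistribution in the torus}\label{proofs}

\subsection{Kronecker sequences}

\begin{proof}[Proof of Theorem \ref{main}]
The identity is Lemma \ref{identity}. In \eqref{Mformula} we have $|k|H_k^\theta\ge|k|(N\nint{\langle k,\alpha\rangle})^{1/d}\gg_\alpha N^{1/d}$, so all $\Lambda_N$ lie in some $\cK(M_0)$. By \eqref{closure}, their closure is a compact subset of $\cK(M_0)$. Now apply Lemma \ref{key}, the bound $\Phi_1\gg1$ and Proposition \ref{cont}.
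\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
Let $\mathbb{K}$ be the field. Write $\mathbb{K}\otimes\R=\mathbb{K}'\times\R$, where the last factor is the given real embedding, and write its elements as $z=(z',z'')$. Let $\mathcal{M}=\{l-\langle k,\alpha\rangle:k\in\Z^d,\ l\in\Z\}$. Both $(k,z'')$ and $(z',z'')$ are linear coordinate systems on $\mathbb{K}\otimes\R$. Hence $k=Bz'+z''b$ with an isomorphism $B:\mathbb{K}'\to\R^d$ and some $b\in\R^d$.

Let $\mathcal{G}$ be the identity component of the group of elements of norm $1$ in $\mathbb{K}\otimes\R$. For $u\in\mathcal{G}$, define the lattice $L(u)$ by
\[ L(u)^*=\{(B(uz)',(uz)''):z\in\mathcal{M}\}. \]
By Dirichlet's unit theorem, the stabilizer of $\mathcal{M}$ in $\mathcal{G}$ is discrete and cocompact. We identify the quotient with $\R^d/\Z^d$. The one-parameter subgroup $(e^{-t/d},e^t)$ then becomes $t\vartheta$ for some $\vartheta\in\R^d$. Put $f_p(u)=\Phi_p(L(u))$.

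The lattice $\Lambda_N^*$ is the image of $L(\vartheta\log N)^*$ under the shear $(\xi,\eta)\mapsto(\xi+N^{-1-1/d}\eta b,\eta)$. In particular, the $L(u)$ are unimodular. A nonzero vector of $L(u)^*$ satisfies $|\xi|^d|\eta|\gg_\alpha|\mathrm{Norm}(z)|\gg_\alpha1$, and it is classical that $\alpha$ is badly approximable. So all $L(u)$ and all $\Lambda_N$ lie in one set $\cK(M_0)$. Lemma \ref{key} shows that $f_p$ is bounded, and Proposition \ref{cont} (i) proves the theorem for $p<\infty$.

Let $p=\infty$ and $\varepsilon>0$. Let $E$ be the closed set of those $u$ for which $\Phi_\infty|_{\cK(M_0)}$ has oscillation at least $\varepsilon$ at $L(u)$. By duality with respect to the trace form, the last coordinate of a nonzero vector of $L(u)$ is a nonzero multiple of a nonzero element of $\mathbb{K}$. Along the line $u+t\vartheta$ it is multiplied by $e^{-t}$. By Proposition \ref{cont} (ii), only countably many $t$ satisfy $u+t\vartheta\in E$. The upper semicontinuous functions
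\[ u\mapsto|\{t\in[0,1]:\operatorname{dist}(u+t\vartheta,E)\le2\delta\}| \]
thus decrease to $0$ as $\delta\to0$, and they do so uniformly by Dini's theorem. Hence the upper density of $\{N:\operatorname{dist}(\vartheta\log N,E)<\delta\}$ tends to $0$ with $\delta$. For all large $N$ outside this set, compactness gives $|\Phi_\infty(\Lambda_N)-f_\infty(\vartheta\log N)|\le\varepsilon$. The error therefore exceeds $\varepsilon$ only on a set of density zero, and a diagonal argument in $\varepsilon$ finishes the proof.
\end{proof}

\subsection{The limit law}

Let $A$ be uniform in $[0,1]^{dm}$. For $k\ne0$, the numbers $\langle k,\alpha_j\rangle$ are independent and uniform modulo $1$. Since $3\theta/2>1$, this gives $\mathbb{E}H_k^{-3\theta/2}\ll1/N$. By \eqref{Mformula} and Markov's inequality, with $K=N^{1/d}/t$,
\begin{equation}\label{tight}
\mathbb{P}(M(\Lambda_{A,\bN})>t)\ll\sum_{0<|k|<K}\frac1N\Big(\frac K{|k|}\Big)^{3/2}\ll\frac{K^d}N=t^{-d}.
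\end{equation}

\begin{proof}[Proof of Theorems \ref{law1} and \ref{law}]
\emph{Convergence.} By a theorem of Kleinbock and Weiss \cite[Theorem 2.2]{KW}, see also \cite[Theorem 1.2]{KM}, the law of $\Lambda_{A,\bN}^*$ tends to $\mathfrak{m}$ as $\min_jN_j\to\infty$. Duality preserves $\mathfrak{m}$, so the same holds for $\Lambda_{A,\bN}$. By \eqref{tight}, the pairs $(\Lambda_{A,\bN},M(\Lambda_{A,\bN}))$ are tight. Any sequence of them thus has a subsequence which, after a Skorokhod representation, converges almost surely to a pair $(\Lambda,M^*)$, where $\Lambda$ has law $\mathfrak{m}$.

Almost surely, $\Lambda$ is nonresonant, and by \eqref{closure} both $\Lambda$ and the tail of the subsequence lie in $\cK(M^*+1)$. Proposition \ref{cont} gives $\Phi_p(\Lambda_{A,\bN})\to\Phi_p(\Lambda)$. With Lemma \ref{identity}, this proves convergence in distribution. The moments converge by \eqref{tight} and Lemma \ref{key}.

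\emph{The constant.} On the circle, $W_p(\nu,\Vol)=\inf_c\|\nu([0,x))-x-c\|_{L^p[0,1]}$, see \cite{GR}. If $H(\eta)>1$, then $|\widehat{\nu_\eta}(l)|\le1/(|l|H(\eta))$ for $l\ne0$. Hence $\omega_p\ll1/H$ on $\R^m$, and $C_p<\infty$. Clearly $C_p>0$. For $d=p=2$, Parseval's formula gives
\[ \int\omega_2^2=\sum_{l\ne0}\frac1{(2\pi l)^2}\int|\widehat{1_Q}(l\eta)|^2\,\mathrm{d}\eta=\frac{\zeta(m+2)}{2\pi^2}, \]
so $C_2=1/(4\pi)$. For $m=1$ and $\eta>0$, the graph of $\nu_\eta([0,x))-x$ is a triangle of height $\{\eta\}(1-\{\eta\})/\eta$. The values of this function are uniformly distributed, so
\[ \omega_p(\eta)=\frac{\{\eta\}(1-\{\eta\})}{2\eta(p+1)^{1/p}}. \]
These formulas give the constants in Theorem \ref{law1}.

\emph{The tail.} We use the mean value formulas of Siegel \cite{SI} and Rogers \cite{RO}, valid as $d+m\ge3$. For a symmetric Borel set $\Omega$ of volume $|\Omega|$, the mean number of pairs $\pm v$ of primitive vectors of $\Lambda^*$ in $\Omega$ is $|\Omega|/(2\zeta(d+m))$. The mean number of ordered pairs of linearly independent vectors of $\Lambda^*$ in $\Omega$ is $|\Omega|^2$. Consequently the set $\Omega(t)=\{|\xi|<\omega_p(\eta)/t\}$ contains a primitive dual vector with probability $C_pt^{-d}+O(t^{-2d})$. By \eqref{lower}, this proves the lower bound for the tail.

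For the upper bound, fix $0<\varepsilon<1/2$ and $K\ge1$. The set $\Omega'(t)=\{|\xi|H(\eta)^\theta<1/t\}$ has volume $O(t^{-d})$, since $d\theta>1$. Outside an event of probability at most
\[ C_p(1-\varepsilon)^{-d}t^{-d}+O(K^{-d}t^{-d}+t^{-4d/3}), \]
the following hold: $\Lambda$ is irrational, $M(\Lambda)\le Kt$, no primitive dual vector lies in $\Omega((1-\varepsilon)t)$, and all dual vectors in $\Omega'(t^{2/3})$ lie in $\Gamma=\Z v$ for some primitive $v=(\xi,\eta)$. It suffices to show that these properties imply $\Phi_p(\Lambda)\le t$ for large $t$, since we can then let $K\to\infty$ and $\varepsilon\to0$.

The measure $P_\Gamma\sigma$ is invariant under the kernel of the character $z\mapsto\langle v,z\rangle\in\R/\Z$, and its image is $\nu_\eta$. Lift an optimal coupling of $\nu_\eta$ and $\Vol$ by turning a displacement $s$ on the circle into the displacement $s\xi/|\xi|^2$ along the leaves. This shows
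\[ \cW_p(P_\Gamma\sigma,\Vol)\le\omega_p(\eta)/|\xi|\le(1-\varepsilon)t. \]
Since $M_\Gamma\le t^{2/3}$, Lemma \ref{key} with $r=t^{5/6}$ gives $\phi_r*\sigma-\phi_r*P_\Gamma\sigma=\dv V$ with $\|V\|_\infty\ll Kt^{1-\kappa/6}=o(t)$. It also gives $\Phi_\infty(\Lambda)\ll Kt$.

If $p<\infty$, then Lemma \ref{flow} (iii) with $\gamma=t^{-\kappa/12}$ yields $\Phi_p(\Lambda)\le(1-\varepsilon)t+o(t)$. If $p=\infty$, apply Lemmas \ref{hall} and \ref{surgery} to the leaf measures of $\phi_r*\sigma$ and $\phi_r*P_\Gamma\sigma$, with $D=\emptyset$, $R=(1-\varepsilon)t+r$ and $\varepsilon t/4$ in place of $\varepsilon$. This yields $\Phi_\infty(\Lambda)\le(1-\varepsilon/2)t+2r$. In both cases $\Phi_p(\Lambda)\le t$ for large $t$.
\end{proof}

\subsection{Higher rank lattices}

Lemmas \ref{identity} and \ref{key} give
\begin{equation}\label{upper}
W_\infty(\mu_{A,\bN},\Vol)\ll N^{-1/d}M(\Lambda_{A,\bN})=\sup_{k\ne0}\frac1{|k|H_k^\theta}.
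\end{equation}
In the other direction, summing geometric series shows $|\widehat{\mu_{A,\bN}}(k)|\gg1$ under the condition on the left below. Testing against $e^{2\pi i\langle k,x\rangle}$, we get for $k\ne0$
\begin{equation}\label{test}
N_j\le\max\Big\{1,\frac1{4\nint{\langle k,\alpha_j\rangle}}\Big\}\text{ for all }j\quad\Longrightarrow\quad W_1(\mu_{A,\bN},\Vol)\gg\frac1{|k|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{psithm}]
Let $K=\psi^{-1}(N)$. If $0<\|k\|_\infty<K$, then $\psi(\|k\|_\infty)\le N(\|k\|_\infty/K)^d$, so $H_k\ge I(K/\|k\|_\infty)^d$ and $|k|H_k^\theta\ge I^{1/d}K$. For all other nonzero $k$ we have $|k|H_k^\theta\ge K$. The upper bound thus follows from \eqref{upper}.

Conversely, assume $W_1\ll_AN^{-1/d}$ for all $\bN$. By \eqref{test}, no $\nint{\langle k,\alpha_j\rangle}$ with $k\ne0$ can vanish. Choosing the $N_j$ maximal in \eqref{test} gives $|k|^{-d}\ll_A1/N\ll\prod_j\nint{\langle k,\alpha_j\rangle}$.
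\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Rounding each $N_j$ down to a power of $2$ changes \eqref{Mformula} by a bounded factor. There are $O(T^{m-1})$ vectors $\bN$ of powers of $2$ with $N=2^T$. The convergence case now follows from \eqref{tight}, \eqref{upper} and the Borel--Cantelli lemma.

Assume divergence, and fix $C\ge1$. Put $F_k=CF(|k|^{2d})$ and $P_k=(|k|F_k)^d$. Let $k$ run over the primitive vectors with $F_k\le|k|$, one from each pair $\pm k$. The events $\prod_j\nint{\langle k,\alpha_j\rangle}\le1/P_k$ are pairwise independent, because nonparallel vectors $k,k'$ map the uniform measure on $\R^d/\Z^d$ to the uniform measure on $\R^2/\Z^2$. For large $k$, their probabilities are $\gg(\log|k|)^{m-1}/P_k$.

The sum of these lower bounds over all primitive $k$ diverges, by the monotonicity of $F$ and the positive density of primitive vectors. The omitted terms with $F_k>|k|$ have a finite sum. Hence infinitely many of the events occur almost surely. For such a $k$, start with the largest powers of $2$ allowed in \eqref{test}, and halve them until $N\le P_k$. Then $P_k\ll N\le|k|^{2d}$, and so $N^{1/d}W_1\gg F_k\ge CF(N)$. Let $C\to\infty$ through the integers.
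\end{proof}

The last proof uses a Cantor construction of the kind introduced in \cite{BV,PS}, driven by quantitative nondivergence. See \cite{KN} for a related construction of bounded trajectories.

\begin{proof}[Proof of Theorem \ref{cubes}]
If $m<d$ and $A$ is badly approximable, then $|k|H_k^\theta\ge|k|H_k^{m/d}\gg_An^{m/d}$, and \eqref{upper} applies.

For general $m$ and $\bt\in[0,\infty)^m$, let $\Delta(A,\bt)$ be the smallest maximum norm of a nonzero vector of the lattice
\[ \big\{\big(e^{-(t_1+\dots+t_m)/d}k,\,(e^{t_j}(l_j-\langle k,\alpha_j\rangle))_j\big):k\in\Z^d,\ l\in\Z^m\big\}. \]
Put $\mathrm{osc}(\bt)=\max_jt_j-\min_jt_j$, $C=1+m+m(m+1)/d$ and $\beta=(\theta-1/d)/C$. Let $\mathcal{S}$ be the set of $A\in[0,1]^{dm}$ for which there is $0<\varepsilon<1$ with
\begin{equation}\label{cone}
\Delta(A,\bt)\ge\varepsilon e^{-\beta\,\mathrm{osc}(\bt)}\qquad\text{for all }\bt\in[0,\infty)^m.
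\end{equation}

\emph{Every $A\in\mathcal{S}$ attains the optimal rate.} Given $n$ and $k\ne0$, let $h_j=\max\{1,n\nint{\langle k,\alpha_j\rangle}\}$, so that $H_k=\prod_jh_j$, and let $\lambda=\lceil2H_k^\beta/\varepsilon\rceil$. By Dirichlet's theorem, some $1\le q\le\lambda^m$ satisfies $\nint{\langle qk,\alpha_j\rangle}\le1/\lambda$ for all $j$. Define $\bt$ by $e^{t_j}=\max\{1,n/(q\lambda h_j)\}$. Then $\mathrm{osc}(\bt)\le\log H_k$ and
\[ e^{t_j}\nint{\langle qk,\alpha_j\rangle}\le1/\lambda<\varepsilon H_k^{-\beta}\qquad\text{for all }j. \]
So \eqref{cone} forces
\[ 1/\lambda\le q|k|e^{-(t_1+\dots+t_m)/d}\le q|k|\,n^{-m/d}(q\lambda)^{m/d}H_k^{1/d}. \]
Thus $|k|H_k^{1/d}\ge\lambda^{-C}n^{m/d}$, which gives $|k|H_k^\theta\gg_\varepsilon n^{m/d}$. Now use \eqref{upper}.

\emph{The set $\mathcal{S}$ has full dimension.} Let $b$ be a large integer, and define $t_0$ by $e^{t_0(1+m/d)}=b$. A cube of level $i$ is a closed $b$-adic subcube of $[0,1]^{dm}$ of side $b^{-i}$. Write $\mathbf{e}=(1,\dots,1)$. We need two facts.
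\begin{enumerate}[(F1)]
\item If $\max_jt_j\le it_0$, then $\Delta(\cdot,\bt)$ varies by a factor $O(1)$ on each cube of level $i$. Indeed, the corresponding lattices differ by shears with entries at most $1$.
\item There is $a=a(d,m)>0$, and for every $\varepsilon_0>0$ there is $T$, with the following property. Let $A_0$ be the lowest corner of a cube of level $i$, let $\Delta(A_0,it_0\mathbf{e})\ge\varepsilon_0$ and $\min_jt_j\ge it_0+T$. Then for every $\rho>0$, the proportion of $A$ in the cube with $\Delta(A,\bt)<\rho$ is $O(\rho^a)$.
\end{enumerate}
Fact (F2) is the nondivergence estimate of Kleinbock and Margulis \cite[Corollary 3.4]{KM}. To see this, note that the lattice at $(A_0+b^{-i}A',\bt)$ is obtained from the one at $(A_0,it_0\mathbf{e})$ by the shear $(\xi,\eta)\mapsto(\xi,\eta-A'^T\xi)$, followed by the diagonal matrix belonging to $\bt-it_0\mathbf{e}$.

Suppose that $\dim\mathcal{S}<dm$, and take $b$ so large that $s=dm-\log4/\log b>\dim\mathcal{S}$. Cover $\mathcal{S}$ by small open sets, and \emph{mark} all cubes of comparable size that meet them. We can arrange that the marked cubes have level at least $1$ and $\sum(\text{side})^s\le1/4$. The marked cubes of level $i$ then have total volume at most $4^{-i-1}$.

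Let $\mathcal{C}_0=[0,1]^{dm}$. Form $\mathcal{C}_i$ by dividing the cubes of $\mathcal{C}_{i-1}$ into cubes of level $i$ and keeping only some of them. We discard the marked cubes, and the cubes that contain a point $A$ such that either $\Delta(A,it_0\mathbf{e})<\varepsilon_0$, or $\Delta(A,\bt)<\varepsilon e^{-\beta\,\mathrm{osc}(\bt)}$ for some $\bt\in\Z^m$ with
\[ \min_jt_j\ge t_0,\qquad(i-1)t_0<\max_jt_j\le it_0. \]
We show by induction that $|\mathcal{C}_i|\ge|\mathcal{C}_{i-1}|/2$, provided that $t_0\ge T$ and the parameters are chosen suitably.

The marked cubes remove at most $4^{-i-1}\le|\mathcal{C}_{i-1}|/4$. By (F1) and (F2), the condition involving $\varepsilon_0$ removes $O(\varepsilon_0^a)|\mathcal{C}_{i-1}|$. For a given $\bt$ with $\mathrm{osc}(\bt)=l$, apply (F2) to the cubes of $\mathcal{C}_{i'}$, where $i'=\lfloor\min_jt_j/t_0\rfloor-1$. Here $0\le i-1-i'\le l/t_0+2$, so $|\mathcal{C}_{i'}|\le4\cdot2^{l/t_0}|\mathcal{C}_{i-1}|$ by the induction hypothesis. There are $O((t_0+1)(l+1)^{m-1})$ such vectors $\bt$. The unmarked discarded cubes thus have total volume
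\[ \ll\Big(\varepsilon_0^a+\varepsilon^a(t_0+1)\sum_{l\ge0}(l+1)^{m-1}e^{-a\beta l}2^{l/t_0}\Big)|\mathcal{C}_{i-1}|. \]
Choose first $\varepsilon_0$ small, then $b$ so large that $t_0\ge T$ and $2^{1/t_0}<e^{a\beta}$, and finally $\varepsilon$ small. This volume is then at most $|\mathcal{C}_{i-1}|/4$, which completes the induction.

Hence there is a point $A\in\bigcap_i\mathcal{C}_i$, and it lies outside the cover of $\mathcal{S}$. It satisfies the inequality in \eqref{cone} for all $\bt\in\Z^m$ with $\min_jt_j\ge t_0$. Every $\bt\in[0,\infty)^m$ is within a bounded distance of such a vector, so \eqref{cone} holds with a smaller $\varepsilon$. Thus $A\in\mathcal{S}$, a contradiction.
\end{proof}

\end{document}
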